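# Succinct Planar Graphs with Optimal Cache-Oblivious Path Traversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dillabaugh's thesis stores an $N$-vertex planar graph of bounded degree, with a $q$-bit key at each vertex, in $Nq+O(N)+o(Nq)$ bits, and traverses a path of length $K$ with $O(K/\lg B)$ I/Os. We replace both bounds by optimal ones. Our structure takes $Nq+\gamma N+o(N)$ bits, where $\gamma$ is the information-theoretic constant of the graph class, and it stores each key once. It does not depend on the block size or the memory size. Given a constant factor more memory, its worst-case cost on *each individual graph* is within a constant factor of that of any data structure, even a randomized one of unlimited size. The same I/O bound holds for planar graphs of arbitrary degree, with $\varepsilon N$ in place of $o(N)$.

## 1 Introduction

When a path is followed through a graph stored on disk, each block that is read should serve as many steps as possible. Existing worst-case solutions for planar graphs achieve this by storing extra copies of the neighbourhoods of separator vertices, with sizes tuned to the block size. We show that neither the copies nor the tuning is needed. One linear order of the vertices is, up to constant factors, as good as any other use of the disk. It can moreover be chosen so that the graph has a succinct encoding that is decoded locally.

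### 1.1 Background

Let $G=(V,E)$ be a connected simple graph on $N$ vertices. A word has $w=\Theta(\lg N)$ bits, and each vertex has a key of $q$ bits, where $1\le q\le w$. A block holds $B$ words and internal memory holds $M\ge B$ words. We write $b=Bw$ for the number of bits in a block and $A=\lfloor b/q\rfloor\ge B$ for the number of keys it can hold. Only block transfers (I/Os) are charged.

As in [6], a *path* may repeat vertices, is revealed one step at a time, and has *length* equal to its number of vertices. The representation chooses the vertex labels and numbers the edges at each vertex. A *visit* to a vertex, given by its label, reports its key and degree, and then returns the label of the neighbour along a requested edge.

Let $\mathcal N(v,r)$ be the ball of radius $r$ around $v$. Let $\rho(v)$ be the least $r$ with $|\mathcal N(v,r)|>A$, and let $\rho=\min_v\rho(v)$.

The problem of blocking a graph for traversal is due to Nodine, Goodrich and Vitter [16], whose model allows vertices to be replicated. They obtained tight bounds for complete trees, grids, and graphs of nearly uniform growth. Agarwal et al. [1] achieved $O(K/\lg B)$ I/Os in $O(N)$ words for planar graphs of bounded degree. Baswana and Sen [2] improved this for graphs with small faces, and proved their bound optimal for well-shaped triangulations.

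The main theorem of Dillabaugh's thesis [6, Chapter 4], joint work with He, Maheshwari and Zeh [7], attains the bound of [1] in $Nq+O(N)+o(Nq)$ bits, assuming $B=\Omega(\lg N)$. The thesis also gives a succinct variant of [2].

Blelloch and Farzan [3] encode separable graphs in optimal space, without an I/O guarantee for paths. Gavenčiak and Tětek [10] give a cache-oblivious representation in $Nq+O(N\lg(q+2))$ bits. Its I/O guarantee applies to stationary random walks, and not to worst-case paths.

### 1.2 Our Contributions

Let $\mathcal C$ be a class of planar graphs closed under induced subgraphs. Let $g_n$ be the number of its $n$-vertex members up to isomorphism, and put $\gamma=\limsup_n (\lg g_n)/n$. Let $\mathrm{Opt}(K)$ be the least worst-case cost of paths of length $K$ in the particular graph $G$, over all data structures of any size. It is defined in Section 2.

1. In Section 3 we order the vertices of a planar graph so that two properties hold together. Every ball is covered by three intervals of comparable diameter, and any $k$ disjoint intervals include only $O(k)$ adjacent pairs.

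2. In Sections 4 and 5 we store any $G\in\mathcal C$ in $Nq+(\gamma+\varepsilon)N$ bits, so that for all $B$ and $M$ a path costs $O(\mathrm{Opt}(K))$ I/Os with memory $O(M)$. For bounded degree and $B\ge\lg\lg N$, the space is $Nq+\gamma N+o(N)$ bits (Theorem 13).

3. In Section 6 we deduce the explicit bound $O(1+K/\rho)$, with no condition on degrees or faces. We also show that replicating keys gives no asymptotic advantage in any graph class that excludes a minor.

The explicit bound is never worse than those of [1, 2, 6], and it can be polynomially better. For example, if faces have bounded size and balls of radius $r$ have $\Theta(r^\alpha)$ vertices, with $\alpha\ge2$, the guarantees are as follows.

| Structure | Bits | Steps per I/O |
|---|---|---|
| Agarwal et al. [1] | $O(N\lg N)$ | $\lg B$ |
| Baswana and Sen [2] | $O(N\lg N)$ | $B^{1/(2\alpha-2)}$ |
| Main theorem of [6, 7] | $Nq+O(N)+o(Nq)$ | $\lg B$ |
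| Variant in [6] | $Nq+O(N)+o(Nq)$ | $A^{1/(3\alpha-3)}$ |
| This paper | $Nq+\gamma N+o(N)$ | $A^{1/\alpha}$ |

## 2 Preliminaries

All distances and diameters are measured in $G$.

**The benchmark.** Fix $G$, $q$, $B$, $M$ and $K$. A *scheme* fills an unbounded disk with an arbitrary function of the keys and of a random string. It has free access to $G$, to the random string, and to the path so far. Between steps it retains a state of $Mw$ bits, initially zero. When told the next vertex, it reads blocks adaptively, outputs the correct key, and updates its state.

$\mathrm{Opt}(K)$ is the infimum, over all schemes, of the maximum expected number of reads, where the maximum is over all keys and all paths of length at most $K$. Writing would not help a scheme, since any block it might write can be precomputed. Clearly $\mathrm{Opt}(K)\ge1$. Restarting after every $K$ vertices gives
$$\mathrm{Opt}(cK)\le c\cdot\mathrm{Opt}(K)\qquad\text{for every integer }c\ge1.\tag{1}$$

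**Partitions and decompositions.** We use three known results.

**Lemma 1** ([4, 12, 15]). *For every proper minor-closed class there is an integer $\sigma\ge1$ with the following property. For each $r\ge1$, the vertices of each graph in the class can be partitioned into sets of diameter at most $\sigma r$ so that every ball of radius $r$ meets at most three sets.*

This follows from the fact that such a class has Assouad–Nagata dimension at most two. That was proved for planar graphs in [4, 12], and in general by Liu [15] and independently by Distel.

**Lemma 2** (see [8]). *A connected planar graph has a tree decomposition in which the tree has maximum degree three and each bag is the union of at most three shortest paths.*

To obtain it, take a breadth-first tree of $G$, triangulate $G$, and give each face the three tree paths from its corners to the root.

**Lemma 3** ([14]). *For every $t\ge1$, a planar graph has $O(N/\sqrt t)$ vertices whose removal leaves components of at most $t$ vertices.*

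We also use that there are $2^{O(n)}$ unlabeled planar graphs on $n$ vertices [19].

## 3 Vertex Ordering

Fix a tree decomposition as in Lemma 2, and root its tree $T$. For $Y\subseteq V$, let $T(Y)$ be the set of nodes whose bags meet $Y$. It is a subtree whenever $G[Y]$ is connected. The *top* of a subtree is its node nearest the root. We use the following observation repeatedly: the part of a bag inside a ball of radius $R$ lies on three paths of at most $2R$ edges each.

Put $\kappa=3\sigma+3$ and $r_j=\kappa^j$. We first build a hierarchy of clusters. Hierarchies with properties like (a) and (b) below, and the orders they induce, were used for universal travelling salesman tours by Jia et al. [11] and by Erschler and Mitrofanov [9]. We need property (c) in addition.

**Lemma 4.** *There are partitions $\mathcal P_0,\mathcal P_1,\ldots$ of $V$, each refining the next, that start with singletons and are eventually $\{V\}$. Call the sets in $\mathcal P_j$ the clusters of level $j$. Each cluster $X$ has a subtree $T_X$ of $T$, namely*
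$$T_X=T(X)\ \text{ at level }0,\qquad T_X=\bigcup_{u\in X}T(\mathcal N(u,r_j))\ \text{ at level }j\ge1,$$
*and the following hold.*

*(a) A cluster of level $j$ has diameter at most $(\kappa-1)r_j$.*

*(b) For $j\ge1$, a ball of radius $r_j$ meets at most three clusters of level $j$.*

*(c) For any node $z$ of $T$ and any ball of radius $R\ge r_j$, only $O(R/r_j)$ clusters $X$ of level $j$ meet the ball and have $z\in T_X$.*

*Proof.* At level 0, (c) follows from the observation above. Let $j\ge1$. Apply Lemma 1 with radius $3r_j$. Choose a vertex in each cluster of level $j-1$, and merge the clusters whose chosen vertices lie in the same set. Clusters of level $j-1$ have diameter less than $r_j$. Hence each merged set has diameter at most $(3\sigma+2)r_j$, and each ball of radius $2r_j$ meets at most three merged sets.

Within a merged set, relate $u$ and $v$ if $T(\mathcal N(u,r_j))$ and $T(\mathcal N(v,r_j))$ intersect. The clusters of level $j$ are the classes of the transitive closure. Then each $T_X$ is a subtree, and different clusters from one merged set have disjoint subtrees. Two vertices of a merged set at distance at most $2r_j$ are related. So no cluster of level $j-1$ is split, and (a) and (b) hold.

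For (c), let $x$ be the centre of the ball. Any cluster $X$ being counted is within distance $r_j$ of a vertex in the bag of $z$, and that vertex lies in $\mathcal N(x,R+\kappa r_j)$. This part of the bag is covered by $O(R/r_j)$ balls of radius $r_j$. After doubling their radii, these balls meet $O(R/r_j)$ merged sets, including the one that contains $X$. Each merged set contributes at most one cluster with $z\in T_X$. ∎

The clusters form a tree under refinement. Sort the children $Y$ of each cluster by the preorder number in $T$ of the top of $T_Y$, breaking ties arbitrarily. Let $\pi$ be the resulting left-to-right order of $V$. Every cluster is an interval of $\pi$. Put $C=\kappa^2$.

**Lemma 5.** *For $r\ge1$, the ball $\mathcal N(v,r)$ is covered by at most three intervals of $\pi$, each contained in $\mathcal N(v,Cr)$.*

*Proof.* Take the least $j\ge1$ with $r_j\ge r$, so that $r_j\le\kappa r$, and apply (a) and (b). ∎

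Call an ordered graph *$\theta$-sparse* if, among any $k$ pairwise disjoint intervals, at most $\theta k$ pairs are joined by an edge. Planar graphs are known to have $O(1)$-sparse orders from the theory of twin-width [5]. The case $t=1$ of the next lemma shows that $\pi$ is one of them.

**Lemma 6.** *Take pairwise disjoint connected vertex sets of size at most $t$, and a representative vertex in each. Let $H$ be the graph on the representatives, ordered by $\pi$, in which two are adjacent if an edge of $G$ joins their sets. Then $H$ is $O(t)$-sparse.*

*Proof.* It suffices to consider $k$ disjoint intervals of $\pi$. Call two of them adjacent if an edge of $H$ joins them. For an interval $I$, let $\ell(I)$ be the least $j\ge1$ such that a cluster of level $j$ contains $I$, and let $X_I$ be that cluster. If a cluster $Y$ of level less than $\ell(I)$ meets $I$, then $I$ contains the first or the last vertex of $Y$. Thus:

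(∗) A cluster of level $j$ meets at most two of the intervals $I$ that have $\ell(I)>j$.

Let $j_0\ge1$ be least with $r_{j_0}\ge2t$, and put $\mu(I)=\max(\ell(I),j_0)$. Let $\bar I$ be the union of the given sets whose representatives lie in $I$. Let $Y_1,\ldots,Y_p$ be the children of $X_I$ that meet $I$, in order. Define $T_I$ as the union of

1. the subtrees $T_{Y_1},\ldots,T_{Y_p}$;
2. the paths in $T$ from the top of $T_{Y_a}$ to the top of $T_{Y_{a+1}}$, for $a<p$;
3. the set $T(\bar I)$.

This union is a subtree. If $I$ and $J$ are adjacent, some bag meets both $\bar I$ and $\bar J$. Then $T_I$ and $T_J$ intersect, so the top of one lies in the other.

We charge each adjacent pair to one of its members. If their $\mu$-values differ by at least two, charge the member with the smaller value. Otherwise, charge a member whose top lies in the subtree of the other. Fix $I$, put $j=\mu(I)$, and choose $x\in I$. The ends of an edge of $H$ are at distance less than $2t\le r_j$. By Lemma 4(a), every interval adjacent to $I$ therefore meets $\mathcal N(x,r_{j+1})$.

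This ball meets at most three clusters of level $j+1$. By (∗), $I$ receives at most six charges of the first kind.

For the second kind, let $z$ be the top of $T_I$ and put $R=2r_{j+2}$. Each interval $J$ in question has $|\mu(J)-j|\le1$, $X_J\subseteq\mathcal N(x,R)$ and $z\in T_J$. First fix $\ell=\ell(J)$ and consider parts 1 and 2 of $T_J$.

* By Lemma 4(c) and (∗), $z$ lies in part 1 for $O(R/r_{\ell-1})$ intervals $J$.
* Suppose $z$ lies in part 2 but not in part 1. Then $z$ is on a path with at least one edge, and this path lies in $T_{X_J}$. By Lemma 4(c) there are $O(R/r_\ell)$ choices of $X_J$. For each choice, the paths between consecutive children use every edge of $T$ at most twice, because the nodes below an edge are consecutive in preorder. So at most six such paths contain $z$. A pair of consecutive children is used by at most one $J$.

If $\ell>j_0$, then $\ell\in\{j-1,j,j+1\}$ and these counts are $O(1)$. If $\ell\le j_0$, then $j\le j_0+1$ and $R=O(t)$, so the counts over all such $\ell$ form a geometric series with sum $O(t)$.

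It remains to consider part 3. If $\ell(J)>j_0$, it is contained in part 1, since $r_{\ell(J)-1}\ge t$. Otherwise $R=O(t)$, and the bag of $z$ has $O(t)$ vertices in $\mathcal N(x,R+t)$. The sets $\bar J$ are disjoint and lie in this ball, so $O(t)$ of them meet the bag. In total, $I$ receives $O(t)$ charges. ∎

## 4 Succinct Representation of Planar Graphs

Throughout this section, $N$ is sufficiently large and $t$ is an integer with $2\le t\le\sqrt{\lg\lg N}$. We say that a collection of queries has *extent* $(k,x)$ if the bits they read lie in $O(k)$ contiguous ranges whose union has $O(x+ktw)$ bits. Such queries together read $O(k\lceil t/B\rceil+x/b)$ distinct blocks, whatever $B$ is.

### 4.1 Partial Sums and Sparse Graphs

For positive integers $a_1,\ldots,a_n$, a *sum query* takes $i$ and returns $a_i$ and $a_1+\cdots+a_{i-1}$. A *search query* takes $p$ and returns the least $i$ with $a_1+\cdots+a_i\ge p$. In both cases we call $i$ the index of the query.

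**Lemma 7.** *A sequence with sum $L=O(N)$ can be stored in $O(\sum_i\lg(1+a_i)+L/t+w)$ bits so that, for any union $U$ of $k$ intervals, the queries with indices in $U$ have extent $(k,\sum_{i\in U}a_i)$.*

*Proof.* Write each $a_i$ in Elias's gamma code, which takes at most $2\lg a_i+1=O(a_i)$ bits. Pack consecutive codes into chunks of $\Theta(w)$ bits, the last possibly shorter, and pad the chunks to equal length. With each chunk store its first index and the sum of all earlier terms.

For each run of $w$ indices, store the number of the chunk containing the first, and a $w$-bit mask of the indices at which chunks begin. This answers sum queries. For every $tw$-th value of $p$, store the number of the chunk containing the answer. Every chunk but the last has sum $\Omega(w)$, so a search scans $O(t)$ chunks.

The space bound is immediate. For one interval with sum $x$, the queries read one range of $O(x+tw)$ bits in each of the three arrays. Add this over the maximal intervals of $U$. ∎

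The *darts* of an ordered graph $H$ are the pairs $(u,v)$ such that $uv$ is an edge or $u=v$. We call $u$ the tail and $v$ the head, and we number the darts lexicographically. A *query at $u$* asks either for the range of darts with tail $u$, or for the head and the reverse of one of these darts. Write $e(U)$ for the sum of the degrees in $H$ of the vertices of $U$.

The next encoding divides a matrix at two scales, in the manner of Pilipczuk, Sokołowski and Zych-Pawlewicz [17] and of Kozma and Opler [13]. What we need beyond their space bounds is the bound on the extent.

**Lemma 8.** *Let $H$ be $\theta$-sparse, with $n\le N$ vertices, $m=O(N)$ edges, and $2\le\theta=O(t)$. Then $H$ can be stored in $O(n+m\lg\theta+tw)$ bits so that one query has extent $(1,0)$ and the following holds. Let $I_1,\ldots,I_k$ be intervals, each of which, together with its neighbours, is covered by $O(1)$ intervals. If $U$ is the union of the covering intervals, then the queries at the vertices of $I_1\cup\dots\cup I_k$ have extent $(k,\,|U|+e(U)\lg\theta)$.*

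*Proof.* Let $\Pi$ be the permutation matrix that sends each dart to its reverse. We claim that any $h$ disjoint row intervals and $h'$ disjoint column intervals of $\Pi$ determine $O(\theta(h+h'))$ nonzero cells.

For the adjacency matrix of $H$, with ones on the diagonal, this follows by applying sparsity to the common refinement of the two families. For $\Pi$, cut each interval into at most three pieces, so that each piece either has a single tail or consists of all darts with tails in some interval. Within each family, the tail sets of two pieces are disjoint or are the same singleton. The tail sets thus determine $O(\theta(h+h'))$ nonzero cells $I\times J$ of the adjacency matrix.

Such a cell can yield more than one nonzero cell of $\Pi$ only if exactly one of $I$ and $J$ is a singleton. If $I=\{u\}$, the darts from $u$ to $J$ are consecutive, and the cell yields one extra cell for each boundary between row pieces inside this run. Different cells have disjoint runs, so there are $O(h)$ such extra cells. The case of a singleton $J$ is symmetric. This proves the claim.

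*Encoding.* Choose powers of two $s$ and $s'$ with $\theta w\le s<2\theta w$ and $\theta\lg s\le s'<2\theta\lg s$. Divide the rows into *strips* of height $s$ and into *bands* of height $s'$. All squares below are aligned dyadic squares.

Each strip has a *list* of the column positions of its nonzero $s\times s$ squares, in increasing order, using $O(w)$ bits per entry. Each band has a *record*, which gives the following for each of its nonzero $s'\times s'$ squares:

* the list index of the enclosing $s\times s$ square and the column offset within that square, in $O(\lg s)$ bits;
* its quadtree, with four bits for every nonzero subsquare of side at least two.

A band contains at most $s'$ ones, so its record has $O(s'\lg s)=O(w)$ bits. Concatenate the lists in order, and likewise the records. Locate them with $O(w)$ bits of addresses per strip and $O(\lg s)$ bits of relative addresses per band. Finally, store the numbers $1+\deg(u)$ using Lemma 7.

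Reversing a dart reads $O(1)$ addresses, one record and one list entry. Ranges and heads come from sum and search queries. So one query has extent $(1,0)$.

*Extent.* Let $D$ be the set of darts with tails in $U$. It is a union of $O(k)$ intervals, and $|D|=|U|+e(U)$. Let $D_0\subseteq D$ be the set of darts with tails in $\bigcup I_i$. Their reverses also lie in $D$. By the claim, the number of nonzero squares of side $2^a$ whose rows and columns both meet $D$ is
$$O\big(\theta(k+|D|/2^a)\big).\tag{2}$$

The records of the bands contained in $D_0$ form $O(k)$ ranges. In these bands, at most $e(U)$ nonzero squares of side $2^a$ are off the diagonal, and at most $|D|/2^a$ are on it. Use this count for $a\le\lg\theta$ and (2) for larger $a$. The quadtrees then total $O(e(U)\lg\theta+|D|+k\theta\lg s)$ bits. By (2), the indices and offsets total $O(|D|+k\theta\lg s)$ bits. Only $O(k)$ other bands meet $D_0$, and their records have $O(w)$ bits each.

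Call a list entry *relevant* if the rows and the columns of its square both meet $D$. By (2), the relevant entries total $O(|D|+k\theta w)$ bits. For each $i$, the entries read by queries in $I_i$ lie in $O(1)$ ranges consisting entirely of relevant entries. One range serves all strips contained in the darts of $I_i$. Each of the at most two remaining strips needs one range per covering interval.

The addresses and the partial sums have extent $(k,|D|)$. This proves the bound on the extent. The same count, with $k=1$ and $I_1$ the whole vertex set, gives the space bound. ∎

### 4.2 Data Structures

Lemmas 6 and 8 already encode $G$ in $O(N)$ bits. To reach the constant $\gamma$, we code small separator pieces by their ranks in a table, as in [3].

**Lemma 9.** *The vertices can be partitioned into a set $S$ and a family of groups with the following properties, where $\beta(\Gamma)$ is the number of neighbours of the group $\Gamma$ in $S$.*

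*(a) Each group has at most $t$ vertices, and is a union of components of $G-S$ that have the same nonempty neighbourhood.*

*(b) Each group satisfies $\beta(\Gamma)\lg t\le|\Gamma|$.*

*(c) $\sum_\Gamma\beta(\Gamma)=O(N/\sqrt t)$ and $|S|=O(N\lg t/\sqrt t)$.*

*Proof.* Let $S_0$ be given by Lemma 3. Keep one component of $G-S_0$ for each distinct neighbourhood and contract it. By planarity, there are at most $|S_0|$ neighbourhoods of size one and at most $3|S_0|$ of size two. If there are $x$ larger ones, the edge bound for bipartite planar graphs gives $3x\le2(|S_0|+x)$. So there are at most $6|S_0|$ neighbourhoods.

Merge components with equal neighbourhoods for as long as the merged size is at most $t$. For each neighbourhood, at most one resulting group has size at most $t/2$, so there are $O(N/\sqrt t)$ groups. Contract one component in each group. The same edge bound gives $\sum\beta(\Gamma)=O(N/\sqrt t)$.

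Obtain $S$ by adding to $S_0$ all groups that violate (b). This adds $O(N\lg t/\sqrt t)$ vertices and does not change the neighbourhood of any other group. ∎

An *item* is a vertex of $S$ or a group. Choose a representative vertex in each item, and order the items by the positions of their representatives in $\pi$. By (a), an item has diameter at most $2t$, and the representatives of adjacent items are within distance $t$.

Define two graphs on the items. The graph $H_0$ has the edges of $G[S]$, and $H_1$ joins each group to its neighbours in $S$. By Lemma 6 applied to singletons, $H_0$ is $O(1)$-sparse. By Lemma 6 applied to the vertices of $S$ and to the components containing the representatives of groups, $H_1$ is $O(t)$-sparse.

The representation has five parts.

1. A table of all graphs in $\mathcal C$ with at most $2t$ vertices, each with a fixed vertex numbering. It takes $2^{O(t)}=O(w)$ bits.
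2. The *codes* of the items, in order. A vertex of $S$ has a one-bit code. For a group $\Gamma$, consider the graph induced by $\Gamma$ and its neighbours, which has $n_\Gamma=|\Gamma|+\beta(\Gamma)$ vertices. The code gives $n_\Gamma$, the rank of this graph among the table's graphs of that size, and the numbers of the $\beta(\Gamma)$ neighbours, listed in item order. Its length is $\lg g_{n_\Gamma}+O(\beta(\Gamma)\lg t)$, which is $O(|\Gamma|)$ by Lemma 9(b).
3. The graphs $H_0$ and $H_1$, stored using Lemma 8.
4. Three sequences stored using Lemma 7: the sizes of the items, the lengths of their codes, and the *weights* of the darts of $H_1$. A loop has weight one. The weight of any other dart is the number of edges of $G$ between its two items.
5. The array of keys, of exactly $Nq$ bits. It lists the vertices item by item, using the table's numbering inside a group. The label of a vertex is its position in this array.

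**Lemma 10.** *For each $\delta\in(0,1)$ there is a constant $c_\delta$, depending only on $\delta$ and $\mathcal C$, such that the number of bits used is at most*
$$Nq+(\gamma+\delta)N+O\big((c_\delta+\lg t)N/\sqrt t\big).$$

*Proof.* Choose $c_\delta$ so that $\lg g_n\le(\gamma+\delta)n+c_\delta$ for all $n$. There are $O(N/\sqrt t)$ groups, and $\sum n_\Gamma\le N+O(N/\sqrt t)$. This bounds part 2.

There are $O(N\lg t/\sqrt t)$ items and edges of $H_0$, and each costs $O(1)$ bits in parts 3 and 4. There are $O(N/\sqrt t)$ groups and edges of $H_1$, and each costs a further $O(\lg t)$ bits. The remaining terms in Lemmas 7 and 8 are $O(N/t+tw)$. ∎

### 4.3 Navigation

To visit $v$, we first find its item by a search in the sequence of item sizes. Conversely, a sum query turns an item and an offset into a label. Loops are skipped as follows. To find the $j$-th neighbour of an item, we take its $j$-th dart if the head of that dart precedes the item, and its $(j+1)$-st dart otherwise. The same rule applies when darts are counted with their weights.

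If $v$ is in a group, the code of the group gives the degree and the neighbours of $v$. A neighbour outside the group is identified as the $j$-th neighbour of the group in $H_1$, and a query to $H_1$ finds it.

If $v\in S$, its edges in $H_0$ are numbered first. Its other edges are numbered by the weights of its darts in $H_1$. A search in these weights gives a dart $(v,\Gamma)$ and the rank of the requested edge among those from $v$ to $\Gamma$. The reverse dart shows which neighbour of $\Gamma$ the vertex $v$ is, and the code of $\Gamma$ then gives the other end of the edge.

A visit uses $O(1)$ words of workspace. We call a representation *$(t,\lambda)$-local* if, for a constant $C_1$, the following hold.

* **(L1)** One visit reads at most $\lambda$ blocks.
* **(L2)** For any $k$ balls $\mathcal N(u_i,d_i)$ with $d_i\ge t$, all possible visits to their vertices together read at most $\lambda(k+|W|/A)$ distinct blocks, where $W=\bigcup_i\mathcal N(u_i,C_1d_i)$.

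**Lemma 11.** *For every $B\ge1$, the representation is $(t,\lambda)$-local with $C_1=6C^2$ and $\lambda=O(\lceil t/B\rceil)$.*

*Proof.* A visit makes $O(1)$ queries of extent $(1,0)$ and reads $O(w)$ further bits in $O(1)$ ranges. Here we use that all terms of the sequences in part 4 are $O(t)$. This gives (L1).

Visits in $\mathcal N(u_i,d_i)$ query only items whose representatives are within distance $d_i+1+2t\le4d_i$ of $u_i$. By Lemma 5, these items lie in three intervals of items with representatives in $\mathcal N(u_i,4Cd_i)$. The items of these intervals, and their neighbours in $H_0$ and $H_1$, have representatives in $\mathcal N(u_i,5Cd_i)$. They are therefore covered by three intervals with representatives in $\mathcal N(u_i,5C^2d_i)$. Let $U$ be the union of these last intervals over all $i$. Every item in $U$ or adjacent to $U$ is contained in $W$.

The graph $G[W]$ has $O(|W|)$ edges. Hence the sizes, the code lengths, the $H_0$-degrees and the dart weights of the items in $U$ each sum to $O(|W|)$. In $H_1$, Lemma 9(b) gives
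$$e(U)\lg t\le2\sum_{\Gamma\subseteq W}\beta(\Gamma)\lg t\le2|W|.$$
By Lemmas 7 and 8, the reads in parts 1–4 have extent $(k,|W|)$. The reads of keys have extent $(k,q|W|)$. Since $q/b\le1/A$, (L2) follows. ∎

## 5 Optimality of Path Traversal

We now show that locality implies optimality, in any graph. The lower bound lets an adversary make detours, an idea found in [16]. Here the detours are random and the argument counts information, so the competing scheme may encode its keys in any way. The upper bound uses the phase analysis of least-recently-used (LRU) paging [18].

**Lemma 12.** *With an LRU memory of $O(\lambda M)$ words, a $(t,\lambda)$-local representation traverses every path of length $K$ in $O(\lambda t\cdot\mathrm{Opt}(K))$ I/Os. If $\rho>C_1t$, the bound is $O(\lambda\cdot\mathrm{Opt}(K))$.*

*Proof.* If $N\le A$, then (L2), applied to one ball containing all of $G$, shows that at most $2\lambda$ blocks are ever read. So assume $N>A$, and fix a path $P$ of length $K$.

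*Segments.* Cut $P$ into consecutive segments. Let segment $i$ start at $u_i$, and put $\rho_i=\rho(u_i)$. If $\rho_i>C_1t$, the segment has $n_i=\lfloor(\rho_i-1)/C_1\rfloor\ge t$ vertices. Otherwise it has $n_i=1$ vertex.

Each segment lies in $\mathcal N(u_i,\rho_i)$ and reads at most $2\lambda$ distinct blocks. In the first case this follows from (L2), since $|\mathcal N(u_i,C_1n_i)|\le A$. In the second it follows from (L1). If the last segment is incomplete, we set it aside at a cost of $2\lambda$ I/Os.

Put $R_i=C_1\max(3\rho_i,t)$ and $Q_i=\mathcal N(u_i,R_i)$. Then $R_i=O(n_i)$ in the first case and $R_i=O(t)$ in the second. Hence
$$K'=K+2\sum_iR_i$$
is $O(tK)$, and it is $O(K)$ if $\rho>C_1t$. For a set $I$ of segments, define
$$\psi(I)=\min_{F\subseteq I}\Big(|F|+\frac1A\Big|\bigcup_{i\in I\setminus F}Q_i\Big|\Big).$$
Adding a segment increases $\psi$ by at most one. Divide the segments into consecutive *phases*, closing a phase $I$ as soon as $\psi(I)\ge4M/B$. Every phase then has $\psi(I)\le5M/B$.

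*Upper bound.* We claim that a phase $I$ reads at most $2\lambda\psi(I)$ distinct blocks. Let $F$ attain the minimum. Its segments read at most $2\lambda|F|$ blocks.

Put $Q=\bigcup_{i\in I\setminus F}Q_i$. Go through the balls $\mathcal N(u_i,\rho_i)$, $i\in I\setminus F$, by nonincreasing radius, keeping each one that is disjoint from those already kept. Each kept ball lies in $Q$ and has more than $A$ vertices, so at most $|Q|/A$ are kept. With their radii tripled, they cover all segments of $I\setminus F$. By (L2) with radii $\max(3\rho_i,t)$, these segments read at most $2\lambda|Q|/A$ blocks. This proves the claim.

An LRU memory of $\lceil10\lambda M/B\rceil$ blocks therefore loads each block at most once per phase. The cost of $P$ is at most
$$2\lambda+2\lambda\sum_I\psi(I).\tag{3}$$

*A hard distribution.* For each phase $I$, form the following flow network. The source is joined to each $i\in I$ with capacity $A$. Each $i$ is joined to the vertices of $Q_i$ with infinite capacity. Each vertex is joined to the sink with capacity one. A minimum cut has capacity $A\psi(I)$. An integral maximum flow therefore gives pairwise disjoint sets $Z_i\subseteq Q_i$, for $i\in I$, with
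$$|Z_i|\le A,\qquad \sum_{i\in I}|Z_i|=A\psi(I).$$

Form a random path from $P$ as follows. On reaching $u_i$, if $Z_i\ne\emptyset$, choose $z_i\in Z_i$ uniformly and independently, go to $z_i$ along a fixed shortest path, and return. The new path has length at most $K'$. Choose all keys uniformly and independently as well.

*Lower bound.* Run any scheme on this input. A phase lasts from just before the arrival at its first $u_i$ until the next phase begins or the path ends. Let $X_I$ be the number of reads in phase $I$.

Consider the state of the scheme just after it reaches $u_i$. Call $z\in Z_i$ *free* if the detour to $z$ would cause no read, and let $f_i$ be the number of free vertices. The choice of $z_i$ is independent of everything before it, so
$$\mathbb E X_I\ \ge\sum_{i\in I,\ Z_i\neq\emptyset}\Big(1-\frac{\mathbb E f_i}{|Z_i|}\Big)\ \ge\ \psi(I)-\frac1A\,\mathbb E\sum_{i\in I}f_i.\tag{4}$$

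Now condition on the random string and on all the $z_i$. The keys remain uniform. Let the *transcript* consist of the state at the start of the phase, followed by the contents of the blocks read during the phase. It has $Mw+bX_I$ bits. The scheme can be simulated through the phase from the transcript, so the possible transcripts form a prefix-free set. Their entropy is thus at most their expected length.

By simulating every possible detour, we also recover from the transcript all free vertices and their keys. (If $u_i\in Z_i$, its key was output on arrival.) These vertices are distinct, because the sets $Z_i$ are disjoint. A transcript that determines $f$ keys has probability at most $2^{-qf}$, so the entropy is at least $q$ times the expected number of free vertices. Averaging over the conditioning gives
$$q\,\mathbb E\sum_{i\in I}f_i\le Mw+b\,\mathbb E X_I.$$
Since $qA\ge b/2$, substitution in (4) yields
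$$3\,\mathbb E X_I\ge\psi(I)-2M/B.$$
In the first phase the initial state is known, and the term $2M/B$ is absent.

Every closed phase therefore has $\psi(I)\le6\,\mathbb EX_I$. A final phase that is not closed either is the first phase, and has $\psi(I)\le3\,\mathbb EX_I$, or has smaller $\psi$ than its predecessor. As the scheme was arbitrary,
$$\sum_I\psi(I)\le12\cdot\mathrm{Opt}(K').$$
The lemma follows from (3) and (1). ∎

We can now state the main result.

**Theorem 13.** *Let $\mathcal C$ be a class of planar graphs closed under induced subgraphs, and let $G\in\mathcal C$ be connected, with $N$ vertices and $q$-bit keys.*

*(a) For every $\varepsilon>0$ and all sufficiently large $N$, the graph has a representation in $Nq+(\gamma+\varepsilon)N$ bits with the following property. For all $M\ge B\ge1$, every path of length $K$ is traversed in $O(\mathrm{Opt}(K))$ I/Os, using an LRU memory of $O(M)$ words. The constants depend on $\mathcal C$ and $\varepsilon$.*

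*(b) If $\mathcal C$ has bounded degree, the graph has a representation in $Nq+\gamma N+o(N)$ bits with the same property for all $M\ge B\ge\lg\lg N$.*

*Neither the representation nor the traversal algorithm depends on $B$ or $M$, and every key is stored exactly once.*

*Proof.* For (a), assume $\varepsilon<1$. Apply Lemma 10 with $\delta=\varepsilon/2$ and a sufficiently large constant $t$, and then apply Lemmas 11 and 12.

For (b), let $t=\lfloor\sqrt{\lg\lg\lg N}\rfloor$. Since $t\to\infty$ and $\delta$ is arbitrary, Lemma 10 gives the space bound. Since $B\ge t$, we have $\lambda=O(1)$. If the degrees are at most $d$, where $d\ge2$, a ball of radius $r$ has at most $d^{r+1}$ vertices. Hence
$$\rho>\log_dA-1=\Omega(\lg\lg\lg N),$$
which exceeds $C_1t$ for large $N$. The second bound of Lemma 12 applies. ∎

The constant $\gamma$ is the best possible for the part of the structure that encodes the graph. That part determines $G$ up to isomorphism, and the connected members of $\mathcal C$ have the same exponential growth rate as $\mathcal C$, since every member is a multiset of connected ones.

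## 6 Applications

**Corollary 14.** *With a memory of $O(1)$ blocks, the representations of Theorem 13 traverse a path of length $K$ in $O(1+K/\rho)$ I/Os. For maximum degree $d\ge2$, this is $O(1+K/(1+\log_dA))$.*

*Proof.* Take $M=B$. The case $N\le A$ is trivial. Otherwise, a scheme can store, for each $v$, the keys of $\mathcal N(v,\rho(v)-1)$ in one block. One read then serves at least $\rho$ consecutive vertices of any path, so $\mathrm{Opt}(K)\le\lceil K/\rho\rceil$. Finally, $\rho\ge\max(1,\log_dA-1)$. ∎

The bound of [6] also holds under the exact assumptions made there, namely $B=\Omega(\lg N)$ and $M\ge2B$. Run the structure of Theorem 13(b) with blocks of $\lfloor B/c\rfloor$ words, for a large constant $c$. Keep its whole memory in one real block, and use the second as an input buffer.

In the model of Nodine et al. [16], only the vertex records have to be fetched. For that problem planarity is not needed.

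**Theorem 15.** *Let $G$ be a connected graph that excludes a fixed minor, and suppose that only reads of keys are charged. There is one order of the keys, without repetition, such that for all $M\ge B\ge1$, every path of length $K$ costs $O(\mathrm{Opt}(K))$ I/Os with an LRU memory of $O(M)$ words.*

*Proof.* Parts (a) and (b) of Lemma 4 use only Lemma 1. They hold for any tree decomposition, including the one with a single bag. So Lemma 5 holds for $G$, and the array of keys in the order $\pi$ is $(1,O(1))$-local with $C_1=C$. Apply Lemma 12. ∎

## 7 Conclusions and Open Problems

For planar graphs of bounded degree, one cache-oblivious representation attains both the optimal leading constant for encoding the graph and, up to constant factors in I/Os and memory, the optimal traversal cost of each graph.

For unbounded degree a small gap remains. We obtain $\varepsilon N$ redundant bits with a constant factor in the I/Os. By letting $t$ grow slowly we obtain $o(N)$ redundant bits with an arbitrarily slowly growing factor. We do not know whether $o(N)$ redundancy and a constant factor can be had together.

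It is also open whether Lemma 6, and with it the succinct encoding, extends to all graphs that exclude a minor. Finally, we have not analysed the cost of constructing the representation in external memory.

## References

1. P. K. Agarwal, L. Arge, T. M. Murali, K. R. Varadarajan, J. S. Vitter. I/O-efficient algorithms for contour-line extraction and planar graph blocking. *SODA*, 1998.
2. S. Baswana, S. Sen. Planar graph blocking for external searching. *Algorithmica* 34, 2002.
3. G. E. Blelloch, A. Farzan. Succinct representations of separable graphs. *CPM*, 2010.
4. M. Bonamy, N. Bousquet, L. Esperet, C. Groenland, C.-H. Liu, F. Pirot, A. Scott. Asymptotic dimension of minor-closed families and Assouad–Nagata dimension of surfaces. *J. Eur. Math. Soc.*, 2024.
5. É. Bonnet, E. J. Kim, S. Thomassé, R. Watrigant. Twin-width I: tractable FO model checking. *J. ACM* 69, 2022.
6. C. Dillabaugh. *External Memory Algorithms for Path Traversal in Graphs.* PhD thesis, Carleton University, 2013. arXiv:1308.4469.
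7. C. Dillabaugh, M. He, A. Maheshwari, N. Zeh. I/O-efficient path traversal in succinct planar graphs. *Algorithmica* 77, 2017.
8. D. Eppstein. Subgraph isomorphism in planar graphs and related problems. *J. Graph Algorithms Appl.* 3, 1999.
9. A. Erschler, I. Mitrofanov. Assouad–Nagata dimension and gap for ordered metric spaces. arXiv:2109.12181.
10. T. Gavenčiak, J. Tětek. Compact I/O-efficient representation of separable graphs and optimal tree layouts. arXiv:1811.06749.
11. L. Jia, G. Lin, G. Noubir, R. Rajaraman, R. Sundaram. Universal approximations for TSP, Steiner tree, and set cover. *STOC*, 2005.
12. M. Jørgensen, U. Lang. Geodesic spaces of low Nagata dimension. *Ann. Fenn. Math.* 47, 2022.
13. L. Kozma, M. Opler. Compact representations of pattern-avoiding permutations. arXiv:2510.20382.
14. R. J. Lipton, R. E. Tarjan. Applications of a planar separator theorem. *SIAM J. Comput.* 9, 1980.
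15. C.-H. Liu. Assouad–Nagata dimension of minor-closed metrics. arXiv:2308.12273.
16. M. H. Nodine, M. T. Goodrich, J. S. Vitter. Blocking for external graph searching. *Algorithmica* 16, 1996.
17. M. Pilipczuk, M. Sokołowski, A. Zych-Pawlewicz. Compact representation for matrices of bounded twin-width. arXiv:2110.08106.
18. D. D. Sleator, R. E. Tarjan. Amortized efficiency of list update and paging rules. *Comm. ACM* 28, 1985.
19. G. Turán. On the succinct representation of graphs. *Discrete Appl. Math.* 8, 1984.
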